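# Symplectic leaves of fluids with broken symmetry, with applications to nematic liquid crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the generic symplectic leaves of the Poisson bracket for three-dimensional uniaxial nematic flows, with no constraint on the spin of the molecules about the director. The spin and an associated potential vorticity define a map to the plane whose regular fibres consist of closed curves. Two generic states lie on the same leaf exactly when a smooth rearrangement matches these maps and the circulations along these curves. This gives a complete set of Casimirs near every generic state. The helicity of spinless nematics has no continuous extension to a Casimir of the full bracket. The classification also applies to order parameter spaces with toral isotropy, to stratified fluids and to adiabatic gases.

## 1 Introduction

### 1.1 A simple example: the spinning top

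Gravity reduces the symmetry of a rigid body from $SO(3)$ to $SO(2)$. The momentum of the surviving symmetry is a Casimir, and its level sets in $\mathfrak{so}(3)^*\times S^2$ are the symplectic leaves. The same holds for a nematic molecule with angular momentum $\boldsymbol\mu$ and director $\mathbf n$, whose Casimir is the *spin* $w=\boldsymbol\mu\cdot\mathbf n$.

In a fluid of such molecules, $w$ becomes a scalar carried by the flow, and the relabeling symmetry produces further invariants. Our aim is to find all of them for generic three-dimensional states.

### 1.2 Casimirs of nematic flows

Gay-Balmaz and Tronci [1] derived the Poisson bracket for fluids with broken symmetry. For uniaxial nematics they showed that the helicity $\int C\wedge dC$ of the one-form
$$C=m+\boldsymbol\mu\cdot(\mathbf n\times d\mathbf n)\tag{1.1}$$
is a Casimir on the submanifold $w=0$. Here $m$ is the fluid momentum. The helicity was extended to other order parameters in [2]; see also [3]. These results give no Casimirs for the director bracket when the spin varies in space. Yet the spin cannot be set to zero in a recent model of disclination dynamics [4].

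For ordinary ideal fluids, generic coadjoint orbits in two dimensions were classified by Izosimov, Khesin and Mousavi [5, 6], and their work is the model for ours. In three dimensions, helicity is the only regular integral invariant of exact divergence-free fields [7]. When a scalar is advected, one has the classical Casimirs built from Ertel's potential vorticity [8, 9], and Kelvin's theorem holds on the level surfaces of the scalar. We know of no earlier completeness theorem in three dimensions for these brackets or for the nematic one.

### 1.3 Summary of main results

The spin has a potential vorticity
$$q=\nabla w\cdot\Big(\operatorname{curl}C-\tfrac12\,w\,\varepsilon_{abc}\,n^a\,\nabla n^b\times\nabla n^c\Big).\tag{1.2}$$
For an open dense set of states, $F=(w,q)$ is a stable map to the plane (Proposition 4.1). The components of its regular fibres are circles, and each carries a circulation $\kappa$. We prove the following.

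1. Two generic states lie on the same leaf if and only if a rearrangement, *not required to preserve volume*, matches $F$ and $\kappa$ (Theorem 4.2).
2. Near any generic state, every Casimir is a function of $\kappa$ and of the integrals $\int f(w,q)$. No regularity of the Casimir is assumed (Theorem 4.4).
3. The integrals $\int f(w,q)$ alone are not complete, and the helicity of [1] does not extend continuously off $w=0$ (§5.1).

The main tool is a global de Rham theorem along the fibres of a stable map (Theorem 3.1).

**Notation.** The domain $\mathcal D$ is a closed connected oriented three-manifold with volume form $\mathrm{vol}$. All fields are smooth, and spaces of fields carry the $C^\infty$ topology.

## 2 Circulation and leaves for broken symmetry

### 2.1 The Hamiltonian setting

Let the Lie group $\mathcal O$ act transitively on $M$, with compact isotropy group $\mathcal P$ at $n_0$. A *state* $s=(m,\mu,n)$ consists of a one-form $m$ modulo exact forms and maps $\mu:\mathcal D\to\mathfrak o^*$ and $n:\mathcal D\to M$.

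Let $u,\nu,k$ be the derivatives of a Hamiltonian with respect to $m,\mu,n$, and put $D_t=\partial_t+\mathcal L_u$. Hamilton's equations for the bracket of [1, §5.1] are
$$D_tm=-\langle\mu,d\nu\rangle+\langle k,dn\rangle-dp,\qquad D_t\mu=-\operatorname{ad}^*_\nu\mu-\mathbf J(k),\qquad D_tn=\nu_M(n).\tag{2.1}$$
Here $\operatorname{div}u=0$ and $\langle\mathbf J(k),\xi\rangle=\langle k,\xi_M(n)\rangle$.

Two states lie on the same *leaf* if they are joined by finitely many solutions of (2.1), with arbitrary smooth time-dependent $u,\nu,k$. A *Casimir* is a function that is constant on leaves.

### 2.2 The circulation one-form

A state defines a principal $\mathcal P$-bundle over $\mathcal D$ and an invariant one-form on it:
$$Q=\{(x,\chi)\in\mathcal D\times\mathcal O:\chi n_0=n(x)\},\qquad \alpha=m+\langle\mu,\varpi\rangle,\qquad \varpi=d\chi\,\chi^{-1}.$$
We write $\equiv$ for equality modulo differentials of functions on $\mathcal D$.

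A *rearrangement* from $s$ to $s'$ is a pair $\Phi=(\eta,R)$, where $\eta$ is a diffeomorphism of $\mathcal D$ and $R:\mathcal D\to\mathcal O$. We require that $n'\circ\eta=Rn$ and that the pair be joined to $(\mathrm{id},e)$ by a smooth path. It maps $Q$ onto $Q'$ by $(x,\chi)\mapsto(\eta(x),R(x)\chi)$.

The following is a form of semidirect product reduction [10].

**Proposition 2.1.** *Two states lie on the same leaf if and only if some rearrangement satisfies $\eta^*\mathrm{vol}=\mathrm{vol}$ and $\Phi^*\alpha'\equiv\alpha$.*

**Proof.** Along a solution of (2.1), transport the points of $Q$ by $D_t\chi=\nu\chi$. Then $D_t\varpi=d\nu+[\nu,\varpi]$. Since $\varpi_M(n)=dn$,
$$D_t\langle\mu,\varpi\rangle=\langle\mu,d\nu\rangle-\langle k,dn\rangle .$$
Hence $D_t\alpha=-dp$, which proves necessity.

Conversely, by Moser's theorem [11] we may join $\Phi$ to the identity through volume-preserving pairs. This path defines $u$ and $\nu$. With $k=0$, equations (2.1) then carry $s$ to a state $s''$ with $n''=n'$ and $\alpha''\equiv\alpha'$.

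Evaluating on vertical vectors shows that $\mu'-\mu''$ annihilates the isotropy algebra of $n'(x)$. Thus $\mu'-\mu''=-\mathbf J(k)$ for a unique smooth $k$, and then $m'-m''\equiv\langle k,dn'\rangle$. The solution with this $k$ and $u=\nu=0$ joins $s''$ to $s'$. ∎

### 2.3 Spin and potential vorticity

Until §5.2, let $\mathcal P$ be a circle with generator $\partial_\theta$. Choose a connection $A$ on $Q$ and write
$$\alpha=C+wA,\qquad d\alpha=\Omega+dw\wedge A,\qquad \Omega=dC+w\,dA .$$
Here $w=\alpha(\partial_\theta)$, $C$ and $\Omega$ are defined on $\mathcal D$. For fixed $n$, one can prescribe $w$ and $C$ freely. Define $q$ by
$$q\,\mathrm{vol}=dw\wedge d\alpha=dw\wedge\Omega .\tag{2.2}$$
Both $w$ and $q$ are advected. Hence the *Ertel integrals* $\int f(w,q)\,\mathrm{vol}$ are Casimirs.

For uniaxial nematics, take $\mathcal O=SO(3)$ and $M=S^2$, as in the helicity theorem of [1]. Then $\chi$ is a frame $(\mathbf e_1,\mathbf e_2,\mathbf n)$, and $\varpi=\mathbf n\times d\mathbf n+A\,\mathbf n$ with $A=\mathbf e_2\cdot d\mathbf e_1$. Therefore $w=\boldsymbol\mu\cdot\mathbf n$, and $C$ is given by (1.1).

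The Mermin–Ho relation [12] reads $dA=-\frac12\varepsilon_{abc}n^a\,dn^b\wedge dn^c$, and it turns (2.2) into (1.2). Vorticities with this kind of correction also occur in spin hydrodynamics [13].

## 3 Integration along the fibres of a stable map

### 3.1 Stable maps

A map $F=(F_1,F_2):\mathcal D\to\mathbb R^2$ is *stable* exactly when the following two conditions hold [14, 15].

- Near each singular point there are source and target coordinates in which $F=(z,h)$, with $h=x^2+y^2$ (definite fold), $h=xy$ (indefinite fold), or $h=y^2+x^3-3zx$ (cusp).
- A fibre through a cusp contains no other singular point. Any other fibre contains at most two. If it contains two, the images of the two fold curves are transverse there.

Stable maps form an open dense set. A map close to a stable $F$ is obtained from $F$ by source and target diffeomorphisms close to the identity.

Let $\Sigma$ be the singular curve and put $\Delta=F(\Sigma)$. Define the vector field $X$ by $i_X\mathrm{vol}=dF_1\wedge dF_2$. A *loop* is a component of $F^{-1}(\zeta)$ with $\zeta\notin\Delta$. It is a closed orbit of $X$, whose time we denote by $t$ and whose period by $T$.

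**Theorem 3.1.** *Let $F$ be stable.*

**(a)** *If $\oint g\,dt=0$ on every loop, then $g=Xp$ for a smooth function $p$.*

**(b)** *If a one-form $\beta$ satisfies $\oint\beta=0$ on every loop, then $\beta=dp+a\,dF_1+b\,dF_2$ with $p,a,b$ smooth.*

By continuity, each hypothesis extends to all closed orbits of $X$. Part (b) follows by applying (a) to $g=\beta(X)$ and then the next lemma to $\beta-dp$.

**Lemma 3.2.** *If $\beta(X)=0$, then $\beta=a\,dF_1+b\,dF_2$ with $a,b$ smooth.*

**Proof.** By a partition of unity the claim is local, and it is clear at regular points. In a normal form the hypothesis is $\beta_xh_y=\beta_yh_x$. In all three cases $h_x$ and $h_y$ belong to a coordinate system. So $\beta_x$ vanishes on $\{h_x=0\}$, which gives $\beta_x=bh_x$ and then $\beta_y=bh_y$. Thus $\beta-b\,dh$ is a multiple of $dz$. ∎

### 3.2 Local solutions

Multiplying $X$ and $g$ by the same nonvanishing function changes neither the equation nor the hypothesis. In a normal form we may therefore take $X=h_y\partial_x-h_x\partial_y$.

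Near a closed orbit, the function $p=T^{-1}\int_0^Tt\,g\circ\exp(tX)\,dt$ solves $Xp=g$. The same formula works near a definite fold, where $T$ is constant in the normal form.

The local theory at folds goes back to [16], and at cusps to Kudryavtseva and Martynchuk [17]. We prove the two statements in the form needed here.

**Lemma 3.3.** *Consider an indefinite fold. Suppose that for a dense set of $z$ the point $(0,0,z)$ has a homoclinic orbit, and that $g$ has zero integral on the closed orbits that follow it once. Then $Xp=g$ has a smooth solution near the fold point.*

**Proof.** Here $X=x\partial_x-y\partial_y$ and $X(x^iy^j)=(i-j)x^iy^j$. By Borel's lemma,
$$g=Xp_0+\psi(xy,z)+r,$$
with $r$ flat along the $z$-axis.

Cut off $r$ and split it as $r_1+r_2$, supported in $|y|\le2|x|$ and $|x|\le2|y|$ respectively. All derivatives of $r_1$ are $O(|x|^N)$ for every $N$, and similarly for $r_2$ and $|y|$. Hence
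$$p_1=\int_{-\infty}^0r_1(e^tx,e^{-t}y,z)\,dt-\int_0^\infty r_2(e^tx,e^{-t}y,z)\,dt$$
is smooth, and $Xp_1=r$.

A closed orbit following the homoclinic one spends the time $\log(\epsilon^2/|h|)$ in the box $|x|,|y|\le\epsilon$. All contributions to $\oint g\,dt$ other than that of $\psi$ in this box are smooth up to $h=0$. So $\psi(h,z)\log|h|$ is smooth up to $h=0$ from one side. This forces $\psi$ to be flat at $h=0$, for a dense set of $z$ and hence for all $z$. The term $\psi(xy,z)$ can therefore be absorbed into $r$. ∎

At a cusp, write $h=y^2+V$ with $V=x^3-3zx$. The closed orbits of the model are the *ovals*, which exist for $z>0$ and $|h|<2z^{3/2}$. At fixed $z$ they surround the centre $(\sqrt z,0)$ and fill the homoclinic orbit of the saddle $(-\sqrt z,0)$.

**Lemma 3.4.** *If $g$ has zero integral on the small ovals, then $Xp=g$ has a smooth solution near the cusp.*

**Proof.** *Step 1: parity* (as in [17]). By Whitney's theorem on even functions, the part of $g$ that is odd in $y$ has the form $yG(x,y^2,z)$ with $G$ smooth. It equals $Xp$ for
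$$p=\tfrac12\int_0^xG(\xi,h-V(\xi,z),z)\,d\xi .$$
So we may assume that $g$ is even in $y$. Note that $X$ reverses parity.

*Step 2: the Taylor series.* The dilations $\delta_r(x,y,z)=(r^2x,r^3y,r^4z)$ permute the ovals and satisfy
$$X(f\circ\delta_r)=r^{-1}(Xf)\circ\delta_r .$$
Expanding $\oint g\circ\delta_r\,dt=0$ in $r$ shows that each weighted homogeneous Taylor term $g_d$ has zero integral on the ovals.

The term $g_d$ is a polynomial in $x,h,z$, and
$$X(yx^j)=-(2j+3)x^{j+2}+(6j+3)zx^j+2jhx^{j-1}.$$
Hence $g_d=Xp_d+a(h,z)+b(h,z)x$, with weighted homogeneous polynomials $a,b,p_d$ and $p_d$ odd in $y$.

Put $z=1$ and let $h\uparrow2$. The period diverges logarithmically, whereas $\oint(x+1)\,dt$ has a finite positive limit. If $b\ne0$, then
$$\frac{b-a}{b}=\frac{\oint(x+1)\,dt}{\oint dt}\sim\frac{c}{|\log(2-h)|},\qquad c>0 .$$
This is impossible for a rational function. Thus $b=0$, and then $a=0$. By Borel's lemma we may now assume that $g$ is even and flat at the origin.

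*Step 3: data supported in a shell.* Choose a smooth positive function $\rho$ on $\mathbb R^3\setminus\{0\}$ that is even in $y$, satisfies $\rho\circ\delta_r=r\rho$, and equals $z^{1/4}$ on all ovals. This is possible because the ovals in $z=1$ fill a bounded set.

Let $E$ be the Fréchet space of even smooth functions that are supported in $\frac12\le\rho\le2$ and have zero integral on all ovals. We claim that for $f\in E$ the equation $Xp=f$ has a unique odd smooth solution $p=Sf$ on $\mathbb R^3$.

Let $U$ be the union of the nonconstant orbits that meet $y=0$. It is open and dense. An odd solution vanishes on $y=0$, so on $U$ it must be obtained by integrating $f$ from that plane. This defines a smooth odd $p$ on $U$, because $f$ has zero integral on each half oval. It extends across the zeros of $X$ as follows.

- Near the origin, the orbit segments leading to $y=0$ miss the support of $f$, so $p=0$.
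- Near a centre, $p$ agrees with the odd part of a local solution.
- Near a saddle, let $p_0$ be the odd part of the solution from Lemma 3.3. Where $h<2z^{3/2}$, the local orbits cross $y=0$, so $p=p_0$. In the other two sectors, $p-p_0=\pm\psi(h,z)$. The function $\psi$ is the restriction of $p-p_0$ to a transversal of the homoclinic orbit, which lies in $U$. So $\psi$ is smooth and vanishes for $h\le2z^{3/2}$, and $p$ extends smoothly.

Every other point outside $U$ flows into one of these neighbourhoods in forward or backward time. Integrating along the flow proves the claim.

Outside a large ball, $Sf$ is locally a compactly supported smooth function of $(h,z)$. Since $\nabla h$ grows quadratically, the seminorms
$$\sup_{\xi\in\mathbb R^3}\,(1+|\xi|)^{-2|I|}\,|\partial^ISf(\xi)|\tag{3.1}$$
are finite for all multi-indices $I$. By uniqueness and the closed graph theorem, each is bounded by a continuous seminorm of $f\in E$.

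*Step 4: summation.* Choose $\phi$ supported in $[\frac12,2]$ with $\sum_j\phi(2^j\rho)=1$. For large $j$, the function
$$g_j=\phi(\rho)\,g\circ\delta_{2^{-j}}$$
belongs to $E$, because $\rho$ is constant on each oval. Since $g$ is flat, $g_j\to0$ faster than any power of $2^{-j}$. By (3.1), the series
$$p=\sum_{j\ge j_0}2^j\,(Sg_j)\circ\delta_{2^j}$$
converges in $C^\infty$ on the unit ball. Finally, $Xp=\sum_{j\ge j_0}\phi(2^j\rho)\,g=g$ near the origin. ∎

### 3.3 Proof of Theorem 3.1(a)

Let $K$ be a component of a fibre. It has arbitrarily small neighbourhoods $N$ whose boundary misses that fibre. If $\phi$ is a bump function with small support around $F(K)$, then $1_N\,\phi(F)$ is a smooth first integral of $X$.

There are therefore partitions of unity made of first integrals, and it suffices to solve the equation near each $K$. We have done this for closed orbits and for definite folds.

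In the remaining cases $K$ is a directed graph with one or two vertices. Lemmas 3.3 and 3.4 apply at the vertices. Indeed, near an indefinite fold point, every other point of its fold curve lies on a figure eight and so has a homoclinic orbit. After subtracting $X$ of cut-off local solutions, we may assume that $g$ vanishes near the vertices.

For an edge $e$ and $\zeta$ near $F(K)$, let $I_e(\zeta)$ be the integral of $g$ along the orbit segment over $\zeta$ that follows $e$. These functions are smooth, and their sum over the edges followed by any loop is zero. If all $I_e$ vanish, we solve the equation by setting $p=0$ near the vertices and integrating along the edges.

We reach this situation by subtracting $X(\tau\varphi)$ from $g$, where $\varphi$ is a first integral near a vertex and $\tau$ is a cutoff equal to $1$ near that vertex. Two moves are available.

**(i)** Take $\varphi=\psi(F)$. This subtracts $\psi$ from $I_e$ at each incoming edge and adds it at each outgoing edge.

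**(ii)** At an indefinite fold, each quadrant lies between one incoming and one outgoing edge, and $F$ maps it to a half-plane. If $\psi$ vanishes on the opposite half-plane, take $\varphi=\psi(F)$ in that quadrant and $\varphi=0$ elsewhere. This function is smooth. The move transfers $\psi$ from the incoming edge to the outgoing one.

*A cusp.* There is a single edge, so $I_e=0$ on a dense set and hence everywhere.

*Indefinite folds with a homoclinic edge $e$.* Over one half-plane there are loops following only $e$, so $I_e$ vanishes there. Move (ii) then transfers all of $I_e$ to the other outgoing edge.

- If $K$ is a figure eight, one edge remains, and its function must vanish.
- If $K$ has two vertices, each has a homoclinic edge, and we treat both in this way. Two edges remain, and every loop following one follows the other. Their functions sum to zero, and move (i) removes them.

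*Two folds with no homoclinic edge.* Edges $1,2$ run from $v_1$ to $v_2$, and edges $3,4$ run back. By transversality, the functions $h_i=xy$ at the two vertices are coordinates on the target.

Choose their signs so that the quadrants at $v_i$ join $1$ with $3$ and $2$ with $4$ for $h_i>0$. For $h_i<0$ they then join $1$ with $4$ and $2$ with $3$. The hypothesis gives
$$\sum_eI_e=0,\qquad I_1+I_3=0\ \text{ for }h_1,h_2\ge0,\qquad I_1+I_4=0\ \text{ for }h_1,h_2\le0 .$$

Let $\psi_2$ be the Seeley extension [18], in the variable $h_1$, of the restriction of $I_1+I_3$ to $h_1\ge0$. Put $\psi_1=I_1+I_3-\psi_2$. Then $\psi_i$ vanishes for $h_i\ge0$.

Transferring $\pm\psi_i$ between edges $1$ and $4$ at $v_i$ makes $I_1+I_3=0$ and leaves $I_1+I_4$ unchanged. In the same way, transfers between edges $1$ and $3$ make $I_1+I_4=0$ and leave $I_1+I_3$ unchanged. Now $I_1=I_2=-I_3=-I_4$, and move (i) finishes the proof. ∎

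## 4 The generic leaves

### 4.1 Generic states

Call a state *generic* if $F=(w,q)$ is stable. Density needs an argument, because $q$ vanishes at every critical point of $w$.

**Proposition 4.1.** *Generic states form an open dense set.*

**Proof.** Openness follows from that of stable maps. For density, first make $w$ a Morse function with distinct critical values, and then keep it fixed.

Define $\omega$ by $i_\omega\mathrm{vol}=\Omega$, so that $q=\omega(w)$. Perturb $C$ so that $\operatorname{Hess}w(\omega,\omega)\ne0$ at each critical point $x_j$ of $w$. At $x_j$ we then have $dq=\operatorname{Hess}w(\omega,\cdot)\neq0$, and the Hessian is nondegenerate on $\ker dq$. So $x_j$ is a fold point, and it remains one under small changes of $C$.

Away from the $x_j$, we regard $q$ as a one-parameter family of functions on the level surfaces of $w$. The conditions of §3.1 are then the usual transversality conditions for such families [19].

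In coordinates with $w=x^3$, adding $f\,dx^2$ to $C$ adds a fixed nonvanishing multiple of $\partial_1f$ to $q$. Thus compactly supported changes of $C$ produce arbitrary changes of the jets of $q$ at finitely many points. By multijet transversality, the conditions hold away from the $x_j$ for a residual set of $C$.

For the same reason, we can require that the fibre over $(w(x_j),0)$ contain no singular point besides $x_j$. Then $F$ is stable. ∎

### 4.2 The classification theorem

A *framed loop* $\tilde\gamma$ is a homotopy class of closed lifts of a loop $\gamma$ to $Q$. Its *circulation* is
$$\kappa(\tilde\gamma)=\oint_{\tilde\gamma}\alpha .$$
This is well defined because $w$ is constant on $\gamma$. Adding one turn to the framing adds $2\pi w$. For nematics,
$$\kappa=\oint_\gamma\big(m+\boldsymbol\mu\cdot(\mathbf n\times d\mathbf n)+w\,\mathbf e_2\cdot d\mathbf e_1\big).$$

**Theorem 4.2.** *For generic states $s$ and $s'$, the following are equivalent.*

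**(i)** *They lie on the same leaf.*

**(ii)** *There is a rearrangement $\Phi=(\eta,R)$, not necessarily volume preserving, such that $F'\circ\eta=F$ and $\kappa'(\Phi\tilde\gamma)=\kappa(\tilde\gamma)$ for all framed loops.*

**Proof.** Proposition 2.1 shows that (i) implies (ii). Assume (ii).

Since $w'\circ\eta=w$, the invariant form $\beta=\Phi^*\alpha'-\alpha$ descends to $\mathcal D$. It has zero integral on every loop. Write $\eta^*\mathrm{vol}=(1+g)\,\mathrm{vol}$. By (2.2) and $q'\circ\eta=q$,
$$dw\wedge d\beta=qg\,\mathrm{vol}.\tag{4.1}$$

We first find smooth functions $p,a,f$ such that
$$\beta=dp+a\,dw+qf\,dq,\qquad Xf=-g .\tag{4.2}$$

Theorem 3.1(b) gives $\beta=dp_0+a_0\,dw+b\,dq$, and (4.1) becomes $Xb=-qg$. So $\oint g\,dt=0$ on the loops with $q\ne0$, and by continuity on all loops. By Theorem 3.1(a), there is $f_1$ with $Xf_1=-g$.

The function $b_0=b-qf_1$ is a first integral. Lemma 3.2 gives $db_0=b_1\,dw+b_2\,dq$. Differentiating this and wedging with $dw$ shows that $Xb_2=0$. Moreover,
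$$b_0\,dq=d(qb_0)-qb_1\,dw-qb_2\,dq .$$
Hence (4.2) holds with $f=f_1-b_2$.

We now apply Moser's path method to the one-form and the volume together. For $0\le t\le1$, put
$$\alpha_t=\alpha+t\beta,\qquad\Omega_t=\Omega+t\,d\beta,\qquad\mathrm{vol}_t=(1+tg)\,\mathrm{vol}.$$
Each $\mathrm{vol}_t$ is a volume form, and $dw\wedge\Omega_t=q\,\mathrm{vol}_t$ by (4.1).

Define $X_t$ and $\omega_t$ by $i_{X_t}\mathrm{vol}_t=dw\wedge dq$ and $i_{\omega_t}\mathrm{vol}_t=\Omega_t$. Then $\omega_t(w)=q$, and so
$$i_{X_t}\Omega_t=-i_{\omega_t}(dw\wedge dq)=-q\,dq+\omega_t(q)\,dw .$$

Let $Y_t$ be the horizontal lift of $fX_t$ to $Q$ plus the vertical field $(a+f\omega_t(q))\,\partial_\theta$. Using $d\alpha_t=\Omega_t+dw\wedge A$ and (4.2), we obtain
$$i_{Y_t}d\alpha_t=-qf\,dq-a\,dw=dp-\beta,\qquad \mathcal L_{fX_t}\mathrm{vol}_t=df\wedge dw\wedge dq=-g\,\mathrm{vol}.$$

The field $Y_t$ is circle invariant. Its flow $\Psi_t$ therefore consists of rearrangements, and $\alpha_t(Y_t)$ is a function on $\mathcal D$. The two identities give $\Psi_t^*\alpha_t\equiv\alpha$ and $\Psi_t^*\mathrm{vol}_t=\mathrm{vol}$. Thus $\Phi\circ\Psi_1$ satisfies the conditions of Proposition 2.1. ∎

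### 4.3 A complete set of Casimirs

For nearby states, the rearrangement in (ii) can be constructed from the invariants. We need a version of the principle, familiar in singularity theory, that a stable map is determined by its critical values.

**Lemma 4.3.** *If $F$ and $F'$ are close to a stable map $F_0$ and $\Delta=\Delta'$, then $F'\circ\eta=F$ for a diffeomorphism $\eta$ close to the identity.*

**Proof.** Consider the map
$$j_F:\Sigma\to\mathbb R^2\times\mathbb RP^1,\qquad x\mapsto(F(x),\operatorname{im}d_xF).$$
It is injective by the crossing conditions. It is an immersion at folds, and also at cusps, where the line has slope $-3x$ and $x$ parametrizes $\Sigma$. Its image is the closure of the set of tangent lines to $\Delta$ at smooth points, so the image depends only on $\Delta$.

The embeddings $j_F$ and $j_{F'}$ are both close to $j_{F_0}$. Hence $j_{F'}^{-1}\circ j_F$ extends to a diffeomorphism of $\mathcal D$ close to the identity. After composing with it, we may assume $\Sigma=\Sigma'$ and $j_F=j_{F'}$.

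The maps $F_t=(1-t)F+tF'$ are close to $F_0$ and are singular along $\Sigma$. Their singular curves have as many components as $\Sigma$, so they equal $\Sigma$.

Near $\Sigma$, use one linear component of $F_t$ as the coordinate $z$, and call the other $h$. Then $\Sigma$ is the transverse zero set of $(h_x,h_y)$. Since $F-F'$ vanishes on $\Sigma$, Hadamard's lemma and a partition of unity give small vector fields $v_t$, smooth in $t$, with $dF_t(v_t)=F-F'$. Their flow satisfies $F_t\circ\eta_t=F$. ∎

Fix a generic state $s_0$, and choose a point $\zeta_i$ in each of the finitely many components of $\mathbb R^2\setminus\Delta_0$. For states near $s_0$, these points still mark the components, and the framed loops over them are small deformations of those of $s_0$.

If two such states have the same $\Delta$, we *match* their framed loops over the $\zeta_i$ in this way. We extend the matching by continuation along paths in $\mathbb R^2\setminus\Delta$. The next proof shows that the result does not depend on the paths.

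**Theorem 4.4.** *Every generic state has a neighbourhood $\mathcal U$ with the following properties.*

**(a)** *States in $\mathcal U$ with equal Ertel integrals have the same $\Delta$.*

**(b)** *If two states in $\mathcal U$ have the same $\Delta$ and equal circulations on matched framed loops, then they lie on the same leaf.*

**(c)** *The Ertel integrals and the circulations are constant along every Hamiltonian trajectory in $\mathcal U$.*

*In particular, every Casimir is, on $\mathcal U$, a function of the Ertel integrals and the circulations.*

**Proof.** (a) The Ertel integrals determine the measure $F_*\mathrm{vol}$. Its density at $\zeta\notin\Delta$ is the sum of the periods of the loops over $\zeta$. This density is smooth off $\Delta$. At a simple fold value it jumps if the fold is definite, and it diverges if the fold is indefinite. Hence $\Delta$ is the singular support of $F_*\mathrm{vol}$.

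(b) Take $\eta$ from Lemma 4.3. Since $n'\circ\eta$ is close to $n$, we can write $n'\circ\eta=Rn$ with $R=\exp\xi$ and $\xi$ small. Here $\xi(x)$ is chosen in an invariant complement of the isotropy algebra of $n(x)$.

The rearrangement $(\eta,R)$ induces the matching over the $\zeta_i$. It preserves $F$, so it commutes with continuation. It therefore induces the whole matching, and Theorem 4.2 applies.

(c) The flow preserves $F$ and $\kappa$ by Proposition 2.1. By continuity in time, it induces the matching over the $\zeta_i$, and hence everywhere. ∎

Framed loops form a covering space $\Lambda$ of $\mathbb R^2\setminus\Delta$, on which $\mathbb Z$ acts by changing the framing. The triple $(\Delta,\Lambda,\kappa)$, up to equivariant isomorphism of coverings, is a global invariant of a generic leaf.

**Corollary 4.5.** *At most countably many leaves have a given triple.*

**Proof.** Countably many neighbourhoods $\mathcal U$ cover the generic states. Within one of them, the matching identifies the coverings of all states with the given triple. Their functions $\kappa$ then differ by equivariant automorphisms of $\Lambda$. There are countably many of these, since each is determined by the images of finitely many framed loops. Now apply Theorem 4.4(b). ∎

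**Remark 4.6 (Directors in the projective plane).** For $M=\mathbb RP^2$, the bundle $Q$ has group $O(2)$. The functions $w$ and $q$ are defined on the double cover $\hat{\mathcal D}=Q/SO(2)$ and are odd under its involution. Call a state generic if $F$ is stable on $\hat{\mathcal D}$.

Two points exchanged by the involution share a fibre only over $F=0$. So the proof of Proposition 4.1 applies once we also make $0$ a regular value of $w$ and of $F$.

In (4.2), replace $p,a,f$ by their even, odd and even parts. Then $Y_t$ is $O(2)$-invariant. In Lemma 4.3, choose the extension equivariantly and average $v_t$. Thus Theorems 4.2 and 4.4 also hold for non-orientable textures.

## 5 Applications

### 5.1 Helicity and the Ertel integrals

**Proposition 5.1.** *Let $c\in\mathbb R$. Suppose that a Casimir of the nematic bracket is continuous at the states with constant spin $w=c$. Then its value at these states depends only on the homotopy class of $\mathbf n$. In particular, the helicity of [1] has no continuous extension to a Casimir of the full bracket.*

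**Proof.** Fix $\mathbf n$. By Proposition 2.1, the Casimir is a function $\mathscr C(w,C)$. Rotating the frames about $\mathbf n$ by an angle $\theta(x)$ changes $C$ by $w\,d\theta\equiv-\theta\,dw$. Taking the angle $\theta/\epsilon$ gives, for any function $\phi$,
$$\mathscr C(c+\epsilon\phi,\,C)=\mathscr C(c+\epsilon\phi,\,C-\theta\,d\phi).$$
Let $\epsilon\to0$. Every one-form is a finite sum of terms $\theta\,d\phi$, so $\mathscr C(c,C)$ is independent of $C$. Finally, a homotopy of $\mathbf n$ lifts to a path of rotation fields, and so is realized by a Hamiltonian trajectory with $w=c$. ∎

The proof does not use the dimension. It therefore also applies to the two-dimensional Casimirs of [1].

**Proposition 5.2.** *Suppose that a generic state has a disconnected regular fibre. Then every neighbourhood of it meets uncountably many leaves with the same Ertel integrals as that state.*

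**Proof.** Take a disc $B$ of regular values, disjoint from $\{q=0\}$, covered by two disjoint solid tori of loops. Let $\vartheta_1,\vartheta_2$ be closed one-forms on these tori with period one. Choose a nonzero $\phi\in C_c^\infty(B)$.

Add $\epsilon\,\phi(F)(\vartheta_1-\vartheta_2)$ to $C$. For small $\epsilon$, the new data have the same potential vorticity $q$ with respect to the volume form
$$\mathrm{vol}_\epsilon=\mathrm{vol}+\epsilon\,\frac{\phi_q}{q}\,(\vartheta_1-\vartheta_2)\wedge dw\wedge dq .$$
We have $F_*\mathrm{vol}_\epsilon=F_*\mathrm{vol}$. Pull the data back by Moser diffeomorphisms taking $\mathrm{vol}_\epsilon$ to $\mathrm{vol}$. This gives a family of states with constant Ertel integrals.

Two of the periods over a point of $B$ are now $T_1+\epsilon\phi_q/q$ and $T_2-\epsilon\phi_q/q$. The unordered list of periods over a point is an invariant of the leaf. Where $\phi_q\ne0$, it takes uncountably many values. ∎

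The hypothesis holds whenever $F$ has an indefinite fold. By [20], this is the case for every generic state unless $\mathcal D$ is $S^3$ or a connected sum of copies of $S^2\times S^1$. In particular, it always holds in a periodic box.

### 5.2 Larger isotropy groups

Let $\mathcal P$ be a torus of dimension $r\ge2$. Then $\alpha=C+\langle w,A\rangle$ with $w:\mathcal D\to\mathbb R^r$.

For $r=2$, call a state generic if $w$ is stable, and define loops using $F=w$. For $r\ge3$, call it generic if $w$ has finite fibres and rank at least two everywhere. In both cases the condition holds on an open dense set [14].

**Theorem 5.3.** *For $r=2$, two generic states lie on the same leaf if and only if a rearrangement matches $w$, the periods and the circulations. For $r\ge3$, they do so if and only if a volume-preserving rearrangement matches $w$.*

**Proof.** Necessity follows from Proposition 2.1. For sufficiency, define $\beta$ and $g$ as in Theorem 4.2.

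If $r=2$, equality of the periods means $\oint g\,dt=0$, so $g=-Xf$ by Theorem 3.1(a). Compose $\Phi$ with the flow of the horizontal lift of $fX_t$. This makes $\eta$ volume preserving and changes no circulation. Theorem 3.1(b) then gives
$$\beta\equiv\langle dw,a\rangle\qquad\text{for some }a:\mathcal D\to\mathfrak p .$$

If $r\ge3$, every one-form has this expression. Locally, two components of $w$ are coordinates, and we integrate along the third coordinate. The class of forms $dp+\langle dw,a\rangle$ is preserved under multiplication by cutoffs $1_N\,\phi(w)$. Since the fibres are finite, these cutoffs give arbitrarily fine partitions of unity, and the local expressions can be summed.

In both cases, compose $\Phi$ with the gauge transformation $\exp a$. This adds $\langle w,da\rangle\equiv-\langle dw,a\rangle$ to $\beta$, and Proposition 2.1 applies. ∎

### 5.3 Stratified fluids and adiabatic gases

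Take $\mathcal O=\mathcal P=\mathbb R$, so that $M$ is a point and $\alpha=m+w\,d\theta$. Then (2.1) is the Hamiltonian structure of a Boussinesq fluid with buoyancy $w$. The proofs of §4 apply unchanged, and loops need no framing.

For an adiabatic gas, a state consists of a velocity one-form $v$, a positive mass form $\varrho$ and a specific entropy $w$. Its coadjoint orbit consists of the pull-backs of $(v+dp+w\,d\theta,\varrho,w)$ by diffeomorphisms isotopic to the identity, where $p$ and $\theta$ are arbitrary functions. Ertel's potential vorticity is given by $q\varrho=dw\wedge dv$.

The proof of Theorem 4.2 works for any two positive volume forms. Applying it to $\varrho$ and $\eta^*\varrho'$ gives the following.

**Corollary 5.4.** *Consider two states of a Boussinesq fluid, or of an adiabatic gas, whose maps $(w,q)$ are stable. They lie on the same coadjoint orbit if and only if a diffeomorphism isotopic to the identity matches these maps and the circulations along all loops. Near each such state, the Ertel integrals and these circulations form a complete set of Casimirs.*

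## 6 Conclusions

A spin that varies in space removes the helicity invariant of nematic flows. In its place, a generic state is fibred by material curves on which $w$ and $q$ are constant. The circulations along these curves, together with the Ertel integrals, determine the leaf locally. Globally they determine it up to the rearrangement in Theorem 4.2, which leaves at most countably many possibilities.

We have not given a combinatorial list of these possibilities. The results concern smooth generic states on closed domains. Boundaries, disclinations and isotropy groups with non-Abelian Lie algebra remain to be treated.
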